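# Sharp embeddings between operator modulation spaces and Weyl symbol classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luef and McNulty proved two unweighted inclusions between their operator modulation spaces and the operators with Weyl symbol in a modulation space. We determine all such inclusions, in both directions, for all exponents in $(0,\infty]$ and all radial power weights, including the critical weight. We also decide compactness. More generally, we solve the same problem for any two iterated Lebesgue norms of the short-time Fourier transform, taken in any two linear coordinate systems. The critical loss of weight is the value of a bipartite matching problem. We also compute the sharp power of the logarithm lost at the critical weight.

## 1. Introduction

Let $\pi(x,\xi)f(y)=e^{2\pi i\xi\cdot y}f(y-x)$, let $\varphi(y)=2^{n/4}e^{-\pi|y|^2}$ on $\mathbb R^n$, and put $Vf(z)=\langle f,\pi(z)\varphi\rangle$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The modulation space $M^{p,q}_s(\mathbb R^n)$ has norm $\|\langle\cdot\rangle^sVf\|_{L^q_\xi L^p_x}$. We say "norm" also for quasi-norms.

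Consider two scales of operators $T:\mathcal S(\mathbb R^d)\to\mathcal S'(\mathbb R^d)$. The space $\mathcal M^{p,q}_s$ of Luef and McNulty [10] has norm
$$\big\|\langle(w,z)\rangle^s\,\langle T\pi(w)\varphi,\pi(z)\varphi\rangle\big\|_{L^q_zL^p_w}.$$
The space $\mathcal W^{p,q}_s$ consists of the operators whose Weyl symbol $\sigma_T$ lies in $M^{p,q}_s(\mathbb R^{2d})$.

### 1.1. Previous results

The comparison theorem of [10, Theorem 1.7] states that
$$\mathcal M_0^{q,p}\hookrightarrow\mathcal W_0^{p,q}\quad\text{and}\quad\mathcal W_0^{q,p}\hookrightarrow\mathcal M_0^{p,q}\qquad(1\le p\le q\le\infty).\tag{1}$$
The closest related results I know are the following.

* Cordero and Nicola [2, Theorem 4.1] proved the analogue of (1) for metaplectic operators with an invertible off-diagonal block.
* Führ and Shafkulovska [4] proved that a metaplectic operator preserves $M^{p,q}_s$, $1\le p,q\le\infty$, exactly when $p=q$ or its matrix is block upper triangular.
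* Sharp estimates for Wigner distributions, that is, for rank-one operators, are due to Cordero and Nicola [3] and to Guo, Chen, Fan and Zhao [9]. The latter reduce weighted estimates to discrete inequalities and treat product power weights.
* Grey and Sinnamon [6] studied inclusions between permuted mixed-norm spaces over product measures, with partial results in the purely atomic case. Radial weights do not give product measures.

### 1.2. Results for two exponents

For $p_1,q_1,p_2,q_2\in(0,\infty]$ put
$$\delta_0=\tfrac1{p_2}-\tfrac1{p_1},\qquad \delta_1=\tfrac1{q_2}-\tfrac1{p_1},\qquad \delta_2=\tfrac1{p_2}-\tfrac1{q_1},\qquad \delta_3=\tfrac1{q_2}-\tfrac1{q_1},$$
and write $\delta^+=\max(\delta,0)$. Let $s,t\in\mathbb R$.

**Theorem A.** *Let $\kappa=2d\max(\delta_1^++\delta_2^+,\delta_3)$. Each of the embeddings*
$$\mathcal M^{p_1,q_1}_s\hookrightarrow\mathcal W^{p_2,q_2}_t,\qquad \mathcal W^{p_1,q_1}_s\hookrightarrow\mathcal M^{p_2,q_2}_t$$
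*holds if and only if one of the following is true:*

1. $s-t>\kappa$;
2. $s-t=\kappa=0$;
3. $s-t=\kappa$ *and* $p_2<q_1\le q_2<p_1$.

*It is compact exactly in the first case.*

In particular, the unweighted embeddings hold exactly when $p_1\le q_2$ and $q_1\le\min(p_2,q_2)$. Thus (1) is part of case 2.

**Theorem B.** *Let $\widehat\chi$ be a metaplectic operator on $\mathbb R^n$, and let $\rho$ be the rank of the lower left block of its symplectic matrix $\chi$. Put*
$$\kappa=(n-\rho)(\delta_0^++\delta_3^+)+\rho\max(\delta_1^++\delta_2^+,\delta_3).\tag{2}$$
*Then $\widehat\chi:M_s^{p_1,q_1}\to M_t^{p_2,q_2}$ is compact if $s-t>\kappa$ and unbounded if $s-t<\kappa$. If $s-t=\kappa$, it is not compact, and it is bounded exactly when either $\kappa=0$, or $\rho>0$ and $p_2<q_1\le q_2<p_1$.*

### 1.3. The general theorem

Let $N=2n$, $\mathbf p\in(0,\infty]^N$ and $A\in GL_N(\mathbb R)$. The norm of $L^{\mathbf p}$ takes $L^{p_1}$ in the first variable, then $L^{p_2}$ in the second, and so on. Define $M^{\mathbf p}_{A,s}\subset\mathcal S'(\mathbb R^n)$ by the norm
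$$\|(\langle\cdot\rangle^sVf)\circ A\|_{L^{\mathbf p}}.$$
Through the Weyl symbol, this scale includes the spaces above and the four-exponent operator spaces of [10, §4]; see (10).

A *system* $\Sigma$ is a finite set $\mathcal I$ with two total orders $<,<'$ and two vectors $a,b\in[0,\infty)^{\mathcal I}$. It defines two norms for sequences on $\mathbb Z^{\mathcal I}$. The source norm $\|c\|$ takes $\ell^{1/a_j}$ in the variable $x_j$, in increasing order $<$. The target norm $\|c\|'$ uses $b$ and $<'$.

To compare $M^{\mathbf p}_{A,s}$ with $M^{\mathbf q}_{B,t}$, take the Bruhat decomposition $A^{-1}B=T_1\Pi T_2$. Here $T_1,T_2$ are invertible upper triangular matrices, and $\Pi e_k=e_{\sigma(k)}$ for a permutation $\sigma$. The associated system is $\mathcal I=\{1<\dots<N\}$ with
$$\sigma(1)<'\dots<'\sigma(N),\qquad a_j=1/p_j,\qquad b_{\sigma(k)}=1/q_k.$$

**The number $\kappa$.** Write $i\preceq j$ if $i\le j$ and $j\le' i$. This is a partial order. Form a bipartite graph with one *target vertex* and one *source vertex* for each index. Whenever $i\preceq j$, join target $i$ to source $j$ by an edge $(i,j)$ of weight $b_i-a_j$. We call $(i,i)$ a loop.

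Let $\kappa\ge0$ be the largest weight of a matching, and call matchings of this weight *optimal*. For a matching or a multiset of edges, $\deg j$ denotes the degree of source $j$, and $\deg' i$ that of target $i$.

**The number $\lambda$.** If $\kappa=0$, put $\lambda=0$. Otherwise proceed in three steps.

*Reduction.* Let $E$ be the set of indices one of whose two vertices is covered by every optimal matching. It is nonempty by §2. Delete all indices that lie strictly above all of $E$ in both orders. In the next two steps, $\Sigma$ is this reduced system and $E$ is recomputed for it.

*Blind sets.* Let $S$ be an upper set for $<$. Define $\Sigma_S$ by reordering $S$ in the source order according to $<'$, keeping $S$ on top, and replacing $a_w$ by $\bar a_w=\min_{j\succeq w}a_j$ for $w\in S$. Its edges are those of $\Sigma$, except for the non-loop edges inside $S$.

Call $S$ *blind* if $S\cap E=\emptyset$ and there are real numbers $\nu_\mu$, indexed by the optimal matchings of $\Sigma_S$, such that
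$$\sum_\mu\nu_\mu=1,\qquad\sum_\mu\nu_\mu\deg_\mu w=0\quad(w\in S).\tag{3}$$
Symmetrically, for an upper set $S'$ for $<'$, define $\Sigma^{S'}$ by reordering $S'$ in the target order according to $<$ and using $\bar b_w=\max_{i\preceq w}b_i$ on $S'$. Blindness of $S'$ is defined with $\Sigma^{S'}$ and $\deg'$.

*Definition of $\lambda$.* The empty set is blind and the whole index set is not. Let $P$ and $P'$ be the smallest non-blind upper sets for $<$ and $<'$ respectively, and put
$$\lambda=\Big(\max_{i\in P'}b_i-\min_{j\in P}a_j\Big)^+.$$

**Theorem C.** *Let $A,B,\mathbf p,\mathbf q,s,t$ be arbitrary.*

1. *$M^{\mathbf p}_{A,s}\hookrightarrow M^{\mathbf q}_{B,t}$ if and only if $s-t>\kappa$, or $s-t=\kappa$ and $\lambda=0$.*
2. *The embedding is compact if and only if $s-t>\kappa$.*
3. *If $s-t=\kappa$ and the source weight is multiplied by $\log^\tau(2+|z|)$, the embedding holds for $\tau>\lambda$ and fails for $\tau<\lambda$.*

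The core of the proof is a result about sequences.

**Theorem D.** *Let $\Sigma$ be any system.*

1. *The best constant in $\|c\|'\le C\|c\|$, for $c$ supported in $\{1,\dots,R\}^{\mathcal I}$, is exactly $R^\kappa$.*
2. *The best constant $\Gamma(R)$ in $\|c\|'\le\Gamma(R)\|\langle\cdot\rangle^\kappa c\|$, for $c$ supported in $|x|\le R$, satisfies $\Gamma(R)\asymp(\log R)^\lambda$ for $R\ge2$.*

The signed coefficients in (3) matter. Take $1<2<3<4$ and $3<'4<'1<'2$, with $a=(5,0,2,2)$ and $b=(4,1,y,y)$, $0\le y<3$. An optimal matching contains $(2,2)$ and one of $(1,3),(1,4)$. The remaining loop in $\{3,4\}$ is forbidden, optional or compulsory according as $y<2$, $y=2$ or $y>2$. The set $\{3,4\}$ is blind only for $y=2$, where $(1,0)+(0,1)-(1,1)=0$. So the critical embedding fails at $y=2$, with $\lambda=1$, and holds on both sides of that value.

**What is new.** The discrete inequality for $\kappa=0$ amounts to Minkowski's inequality and the nesting of $\ell^p$ spaces (compare [6]), and I claim no novelty for it. To my knowledge, the matching formula, the classification at the critical weight, the logarithmic exponent, and hence the full statements A–D are new. The borderline $\tau=\lambda>0$ of the refinement C(3) is not treated.

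The passage from norms to entropy is in the spirit of Carlen and Cordero-Erausquin [1]. The conditionally independent copy in §3 is a device of Zhang and Yeung [12]. The discretisation in §5 uses standard ideas; compare [5, 9].

## 2. Entropy and matchings

Logarithms have base 2, and all random variables have finite range. We write $H$ for Shannon entropy and $I$ for mutual information. Constants in §§2–4 depend only on $\Sigma$. For a random vector $X=(X_i)_{i\in\mathcal I}$ put
$$h_j=H(X_j\mid X_{>j}),\qquad h_i'=H(X_i\mid X_{>'i}),\qquad \Phi(X)=\sum_i b_ih_i'-\sum_j a_jh_j .$$
Injective relabelling of a coordinate does not change $\Phi$. If $X,Y$ are independent, the vector $X\oplus Y=((X_i,Y_i))_i$ satisfies $\Phi(X\oplus Y)=\Phi(X)+\Phi(Y)$.

Let $\Phi(X\mid W)$ be the average of $\Phi$ over the conditional laws of $X$ given $W$. Then
$$\Phi(X)-\Phi(X\mid W)=\sum_i b_iI(W;X_i\mid X_{>'i})-\sum_j a_jI(W;X_j\mid X_{>j}).\tag{4}$$
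In each sum the mutual informations add up to $I(W;X)$. Hence (4) is at most $\Lambda H(W)$ in absolute value, where $\Lambda$ is the largest entry of $a$ and $b$.

Replacing $(<,<',a,b)$ by $(<',<,\Lambda-b,\Lambda-a)$ exchanges source and target vertices, and preserves $\Phi$ and all edge weights. We call this *symmetry*.

**Lemma 1.** *Let $\omega>0$ and $\Omega\subset\mathbb Z^{\mathcal I}$. The best constant in $\|c\|'\le C\|\omega c\|$, for $c$ supported in $\Omega$, satisfies*
$$\log C=\sup_{X\in\Omega}\big(\Phi(X)-\mathbb E\log\omega(X)\big).$$

*Proof.* By monotone convergence it suffices to consider nonzero, finitely supported $c\ge0$. In one variable, the Gibbs variational formula says $\log\|c\|_{\ell^{1/a}}=\max_X(\mathbb E\log c(X)+aH(X))$, also for $a=0$. Iterating it gives
$$\log\|c\|=\max_X\Big(\mathbb E\log c(X)+\sum_j a_jh_j\Big),$$
and likewise for $\|c\|'$. Inserting a maximiser for $\|c\|'$ into the formula for $\|\omega c\|$ proves "$\le$".

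Conversely, given $X$, put $g(x)=\prod_j\mathbb P(X_j=x_j\mid X_{>j}=x_{>j})^{a_j}$ on the support of $X$, and $g=0$ elsewhere. Then $\|g\|=1$ and $\mathbb E\log g(X)=-\sum_j a_jh_j$. Taking $c=g/\omega$ proves "$\ge$". ∎

**Lemma 2.** *Suppose each coordinate of $X$ takes at most $2^k$ values. There are numbers $\gamma_\mu\ge0$, indexed by all matchings, with*
$$\sum_\mu\gamma_\mu=k,\qquad h_j=\sum_\mu\gamma_\mu\deg_\mu j,\qquad h_i'=\sum_\mu\gamma_\mu\deg_\mu' i.$$
*Consequently $\Phi(X)\le\kappa k$, and*
$$\sum_{\mu\text{ not optimal}}\gamma_\mu\le C\,(\kappa k-\Phi(X)).\tag{5}$$

*Proof.* Put $m_{ij}=I(X_i;X_j\mid X_{>'i},X_{>j})\ge0$. This vanishes unless $i\preceq j$, since otherwise $X_i$ or $X_j$ is among the conditioning variables. The chain rule gives $\sum_i m_{ij}=h_j\le k$ and $\sum_j m_{ij}=h'_i\le k$.

By the Birkhoff–von Neumann theorem [11, Ch. 18], a nonnegative matrix with row and column sums at most 1 is a convex combination of partial permutation matrices. This gives the $\gamma_\mu$. Finally,
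$$\kappa k-\Phi(X)=\sum_\mu\gamma_\mu(\kappa-\operatorname{weight}\mu),$$
and there are only finitely many matchings. ∎

**Lemma 3.** *For every multiset $G$ of edges and every integer $R\ge1$, there is a random vector $X$ with $\Phi(X)=\operatorname{weight}(G)\log R$, such that $X_w$ takes at most $R^{\max(\deg w,\deg' w)}$ values.*

*Proof.* Attach independent uniform variables $y_e\in\mathbb Z/R\mathbb Z$ to the edges. Let $X_w$ consist of two parts. The first lists the $y_e$ on loops at $w$. The second is the entrywise sum of two lists, the shorter padded with zeros: the $y_e$ on non-loop edges with source end $w$, and those on non-loop edges with target end $w$.

A non-loop edge with target end $j$ has source end $>j$. By descending induction, $X_{\ge j}$ and the $y_e$ with source end $\ge j$ therefore determine each other. Thus $h_j=(\deg j)\log R$. Symmetrically, $h'_i=(\deg' i)\log R$. ∎

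Lemmas 1 and 2, together with Lemma 3 for an optimal matching, prove **Theorem D(1)**. If $\kappa=0$, then $\Gamma(R)=1$. We assume $\kappa>0$ until the end of §4.

Egerváry's duality theorem [11, Ch. 17] provides *potentials* $\alpha_j,\beta_i\ge0$ with
$$b_i-a_j\le\beta_i+\alpha_j\quad(i\preceq j),\qquad\sum_j\alpha_j+\sum_i\beta_i=\kappa.\tag{6}$$
Call an edge *tight* if equality holds for it. By (6), every optimal matching consists of tight edges and covers every vertex of positive potential. So the potentials vanish outside $E$, the set $E$ is nonempty, and
$$i\preceq j,\quad i,j\notin E\quad\Longrightarrow\quad b_i\le a_j.\tag{7}$$

**Lemma 4.** *Reduction does not change $\kappa$. It does not change the constant in Lemma 1 when $\omega$ is a nondecreasing function of $|x|$ and $\Omega$ is a centred ball or the whole lattice. In the reduced system, no index lies strictly above all of the recomputed set $E$ in both orders.*

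*Proof.* Let $Z$ be the set to be deleted, and let $w$ be its $<$-largest element. No index exceeds $w$ in both orders. So whenever $i\ge' w$ and $j\ge w$, we have $i\preceq w\preceq j$, and (7) gives $b_i\le a_j$.

Apply (4) with $W=X_w$. Only such $i,j$ contribute, so $\Phi(X)\le\Phi(X\mid X_w)$. Drop $w$ and repeat, always using (7) for the original $E$. For the reduced system $\Sigma^\circ$ we obtain
$$\Phi_\Sigma(X)\le\Phi_{\Sigma^\circ}(X_{\mathcal I\setminus Z}\mid X_Z).$$
By Lemmas 1–3, reduction does not decrease $\kappa$ or the stated constants. Setting $x_Z=0$ shows that it does not increase them.

Optimal matchings of $\Sigma^\circ$ are therefore optimal for $\Sigma$, so $E$ can only grow. This gives the last assertion. ∎

Until the end of §4, $\Sigma$ is reduced and potentials for it are fixed.

**Lemma 5.** *If $S$ is an upper set for $<$ disjoint from $E$, then $\Phi_\Sigma\le\Phi_{\Sigma_S}$ and $\kappa(\Sigma_S)=\kappa$. Moreover, (6) holds in $\Sigma_S$ with the same potentials.*

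*Proof.* The system $(S,<,<',a,\bar a)$ has no edge of positive weight. Lemma 2 gives
$$\sum_{w\in S}\bar a_wH(X_w\mid X_{S\cap\{>'w\}})\le\sum_{j\in S}a_jh_j.$$
This says $\Phi_\Sigma\le\Phi_{\Sigma_S}$. Hence $\kappa\le\kappa(\Sigma_S)$ by Lemmas 2 and 3.

For $w\in S$ choose $j(w)\succeq w$ with $a_{j(w)}=\bar a_w$. Then $j(w)\in S$, so $\alpha_{j(w)}=0$. If $i\preceq w$, then $i\preceq j(w)$, and so $b_i-\bar a_w\le\beta_i$. Thus (6) holds in $\Sigma_S$, which gives $\kappa(\Sigma_S)\le\kappa$. ∎

## 3. The upper bound at the critical weight

The idea is that, for a nearly extremal vector, the coordinates in a non-blind set almost determine its dyadic size.

**Lemma 6.** *There is a quantity $\Theta(X)$, depending only on the law of $X_P$, such that*
$$|k-\Theta(X)|\le C(\kappa k-\Phi(X))$$
*whenever each coordinate of $X$ takes at most $2^k$ values.*

*Proof.* If there is an index $w\in P\cap E$, take $\Theta=H(X_w)$. By Lemma 2,
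$$k\ge H(X_w)\ge\max(h_w,h_w')\ge\sum_{\mu\text{ optimal}}\gamma_\mu,$$
and (5) applies.

Otherwise (3) has no solution for $S=P$. By linear algebra, there are numbers $\eta_w$ with $\sum_{w\in P}\eta_w\deg_\mu w=1$ for every optimal matching $\mu$ of $\Sigma_P$. Put
$$\Theta=\sum_{w\in P}\eta_wH(X_w\mid X_{P\cap\{>'w\}}).$$
Lemma 2 for $\Sigma_P$ gives $k-\Theta=\sum_\mu\gamma_\mu\big(1-\sum_w\eta_w\deg_\mu w\big)$, and optimal matchings contribute zero. Apply (5) in $\Sigma_P$, and then Lemma 5. ∎

Let $K(x)$ be the least integer $k\ge1$ with $x\in[-2^{k-1},2^{k-1})^{\mathcal I}$. Then $K(x)=\log\langle x\rangle+O(1)$.

**Proposition 7.** *For every random vector $X$ in $\mathbb Z^{\mathcal I}$, with $K=K(X)$,*
$$\Phi(X)-\kappa\,\mathbb EK\le\lambda H(K)+C.$$

*Proof.* Put $\Delta=\kappa\mathbb EK-\Phi(X\mid K)$. By Lemma 2, $\Delta\ge0$.

Let $\widetilde X$ be a conditionally independent copy of $X$ given $X_P$, so that $\widetilde X_P=X_P$. Put $\widetilde K=K(\widetilde X)$ and $D=\mathbb E|K-\widetilde K|$. Comparison with a two-sided geometric distribution gives the standard bound
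$$H(K-\widetilde K)\le\log(1+D)+C.$$

Condition on $(K,\widetilde K)=(k,\tilde k)$. The conditional laws of $X$ and $\widetilde X$ have the same $P$-marginal, hence the same $\Theta$. Apply Lemma 6 to the first law with $k$ and to the second with $\tilde k$. Add the two bounds and average. Since $X$ and $\widetilde X$ are exchangeable,
$$D\le C\big(\kappa\mathbb EK-\Phi(X\mid K,\widetilde K)\big)\le C\big(\Delta+\Lambda H(\widetilde K\mid K)\big).$$
The second step is (4), applied conditionally on $K$.

Now $H(\widetilde K\mid K)\le H(K-\widetilde K)$. Absorbing $\log(1+D)$ into the left side gives $D\le C(1+\Delta)$. By conditional independence,
$$H(K\mid X_P)=H(K\mid X_P,\widetilde K)\le H(K-\widetilde K)\le\log(1+\Delta)+C.$$
By symmetry, the same bound holds for $H(K\mid X_{P'})$.

Finally, apply (4) with $W=K$. The mutual informations with $j\in P$ sum to $H(K)-H(K\mid X_P)$. Those with $i\notin P'$ sum to $H(K\mid X_{P'})$. Therefore
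$$\begin{aligned}\Phi(X)-\kappa\mathbb EK&\le-\Delta+\lambda H(K)+\Lambda H(K\mid X_P)+\Lambda H(K\mid X_{P'})\\&\le\lambda H(K)-\Delta+2\Lambda\log(1+\Delta)+C.\end{aligned}$$
The function $-\Delta+2\Lambda\log(1+\Delta)$ is bounded above. ∎

If $|X|\le R$, then $H(K)\le\log\log R+C$. Lemma 1 now gives $\Gamma(R)\lesssim(\log R)^\lambda$.

## 4. The lower bound at the critical weight

We construct extremisers at many different scales that look identical on blind sets.

Let $S,S'$ be blind upper sets for $<,<'$. They lie above $E$ in their respective orders, so they are disjoint by Lemma 4. Hence $i\preceq j$ for all $i\in S'$ and $j\in S$. By (7),
$$\max_{S'}b\le\min_Sa,\tag{8}$$
with the conventions $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.

**Lemma 8.** *Suppose (8) is strict. For every integer $L\ge1$ there are random vectors $X^1,\dots,X^L$ and distinct integers $k_1,\dots,k_L\in[0,CL]$ such that:*

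1. *$\Phi(X^u)=\kappa k_u$;*
2. *each coordinate of $X^u$ takes at most $2^{CL}$ values, and each coordinate outside $S\cup S'$ at most $2^{k_u}$;*
3. *the laws of $X^u_S$ and of $X^u_{S'}$ do not depend on $u$.*

*Proof.* **Step 1: two multisets of edges.** The equations (3) have integer coefficients, so they have rational solutions. Clearing denominators gives integers $\nu_\mu$ for $\Sigma_S$ and $\nu'_\mu$ for $\Sigma^{S'}$ that satisfy the homogeneous equations and have a common sum $D_1\ge1$. Choose integers $n_\mu\ge|\nu_\mu|$ and $n'_\mu\ge|\nu_\mu'|$ with a common sum $D_0$. For $1\le u\le L$ put
$$G_u=\sum_\mu(Ln_\mu+u\nu_\mu)\mu,\qquad G_u'=\sum_\mu(Ln'_\mu+u\nu'_\mu)\mu,\qquad k_u=LD_0+uD_1.$$
These are unions of $k_u$ optimal matchings of $\Sigma_S$ and of $\Sigma^{S'}$ respectively. The source degrees of $G_u$ on $S$ do not depend on $u$. Neither do the target degrees of $G'_u$ on $S'$.

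**Step 2: splicing.** In each system, using its own exponents, give target $i$ the *level* $b_i-\beta_i$ and source $j$ the level $a_j+\alpha_j$. By Lemma 5 all edges of $G_u$ and $G_u'$ are tight, so their two ends have the same level.

Choose $\ell_0$ with $\max_{S'}b<\ell_0<\min_Sa$. Let $\bar G_u$ consist of the edges of $G_u$ of level $>\ell_0$ and the edges of $G'_u$ of level $\le\ell_0$.

An edge meeting $S$ has its source end in $S$, so its level exceeds $\ell_0$. An edge meeting $S'$ has its target end in $S'$, so its level is below $\ell_0$. Thus $\bar G_u$ agrees with $G_u$ at the vertices of $S$, and with $G'_u$ at those of $S'$. Any other vertex has the same level in both systems, so there $\bar G_u$ agrees with one of $G_u,G_u'$.

Let $\bar\Sigma$ be the system in which both $S$ and $S'$ have been modified. The edges of $\bar G_u$ are tight edges of $\bar\Sigma$. All degrees are at most $k_u$, with equality at vertices of positive potential. By (6), the weight of $\bar G_u$ in $\bar\Sigma$ is $\kappa k_u$.

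**Step 3: returning to $\Sigma$.** Apply the construction of Lemma 3 to $\bar G_u$ in $\bar\Sigma$, with $R=2$, and call the result $Y$. No non-loop edge of $\bar\Sigma$ has its target end in $S$. So for $w\in S$, the coordinate $Y_w$ simply lists the bits on the edges with source end $w$. Hence $Y_S$ is uniform on $\prod_{w\in S}\{0,1\}^{\deg w}$, a law that does not depend on $u$. The same holds for $Y_{S'}$, with $\deg'$.

For $w\in S$, append a copy of $Y_w$ to the coordinate $j(w)\in S$ chosen in Lemma 5. For $w\in S'$, append a copy of $Y_w$ to a coordinate $i(w)\preceq w$ with $b_{i(w)}=\bar b_w$; note that $i(w)\in S'$. Call the resulting vector $X^u$. Properties 2 and 3 are clear.

Reveal the coordinates in decreasing source order. The independent variables $Y_w$, $w\in S$, first appear at $j(w)$. Therefore
$$\sum_{j\in S}a_jh_j(X^u)=\sum_{w\in S}\bar a_wH(Y_w).$$
The vectors $X^u_S$ and $Y_S$ determine each other. So do $X^u_{\ge j}$ and $Y_{\ge j}$ for $j\notin S$, because $i(w)\le w$. Thus the source sum of $X^u$ in $\Sigma$ equals that of $Y$ in $\bar\Sigma$. The target sums agree by symmetry. Hence $\Phi_\Sigma(X^u)=\Phi_{\bar\Sigma}(Y)=\kappa k_u$. ∎

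**Proof of the lower bound in Theorem D(2).** Since $\Gamma\ge1$, we may assume $\lambda>0$. Choose $j_0\in P$ and $i_0\in P'$ with $b_{i_0}-a_{j_0}=\lambda$. Put $S=\{>j_0\}$ and $S'=\{>'i_0\}$. By minimality of $P$ and $P'$, these sets and all smaller upper sets are blind.

We have $i_0,j_0\notin S\cup S'$. Indeed, $j_0\ge\max E$, so $j_0\in S'$ would put $j_0$ strictly above $E$ in both orders. The argument for $i_0$ is symmetric.

We first define a family $(X^\theta,k_\theta)$.

*Case 1: (8) is strict.* Use Lemma 8, with $\theta=u\in\{1,\dots,L\}$.

*Case 2: (8) is an equality.* Let $j_1$ be the $<$-largest minimiser of $a$ on $S$, and let $i_1$ be the $<'$-largest maximiser of $b$ on $S'$. Then $a_{j_1}=b_{i_1}$. Lemma 8 applies to the pair $(S,\{>'i_1\})$, giving $(X^u,k_u)$. It also applies to $(\{>j_1\},S')$, giving $(\widetilde X^v,\tilde k_v)$.

For $\theta=(u,v)\in\{1,\dots,L\}^2$, form $X^u\oplus\widetilde X^v$ from independent copies. Append the label $u$ to coordinate $i_1$ and the label $v$ to coordinate $j_1$. Call this vector $X^\theta$, and put $k_\theta=k_u+\tilde k_v$.

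In both cases $\Phi(X^\theta)=\kappa k_\theta$, and each coordinate outside $S\cup S'$ takes at most $2^{k_\theta}$ values. Each coordinate in $S\cup S'$ takes at most $2^\ell$ values over all $\theta$ together, for some integer $\ell\le CL$.

*Placing the family in dyadic shells.* Let $N_0$ be the number of optimal matchings of $\Sigma$. Apply Lemma 3, with $R=2$, to $\ell$ copies of each of them. The resulting vector $Y$ has $\Phi(Y)=\kappa\ell N_0$. Its coordinates take at most $2^{\ell N_0}$ values, and those outside $E$ take at most $2^{\ell(N_0-1)}$.

Replace $X^\theta$ by $X^\theta\oplus Y$, with $Y$ independent, and replace $k_\theta$ by $k_\theta+\ell N_0$. We can now relabel injectively:

* each coordinate in $S\cup S'$ into $[0,2^{\ell N_0})$, by a map independent of $\theta$;
* each other coordinate into $[2^{k_\theta},2^{k_\theta+1})$.

Choose $\theta$ uniformly at random and let $X=X^\theta$. Then
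$$\Phi(X\mid\theta)=\kappa\mathbb Ek_\theta,\qquad\log\langle X\rangle=k_\theta+O(1)\le CL,$$
and each of $X_{i_0},X_{j_0}$ determines $k_\theta$. We evaluate (4) with $W=\theta$.

In Case 1, each of $X_S$ and $X_{S'}$ is independent of $\theta$, and $k_\theta$ determines $\theta$. So (4) equals $(b_{i_0}-a_{j_0})\log L$.

In Case 2, $X_{>j_1}$ is independent of $\theta$, and $X_{j_1}$ determines $v$. The conditional law of $X_S$ depends only on $v$. Given $v$, the coordinate $X_{j_0}$ determines $u$. Hence the source mutual informations are $\log L$ at $j_1$ and $j_0$, and zero elsewhere. Symmetrically, the target ones are $\log L$ at $i_1$ and $i_0$. Since $a_{j_1}=b_{i_1}$, (4) again equals $\lambda\log L$.

Lemma 1 gives $\Gamma(2^{CL})\gtrsim L^\lambda$. As $\Gamma$ is nondecreasing, Theorem D follows. ∎

## 5. Proof of Theorem C

All weights below have the form $\omega(z)=\langle z\rangle^s\log^\tau(2+|z|)$. They satisfy $\omega(x+y)\lesssim\omega(x)\langle y\rangle^C$, and $\omega\circ T\asymp\omega$ for every invertible matrix $T$. Let $\omega_1,\omega_2$ be the source and target weights. We first show that the embedding is equivalent to
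$$\|\omega_2c\|'\lesssim\|\omega_1c\|\qquad\text{for all sequences $c$ on }\mathbb Z^N.\tag{9}$$

**Common coordinates.** An upper triangular change of variables multiplies an $L^{\mathbf p}$ norm by a constant, as one sees by integrating one variable at a time. Put $A_1=AT_1$ and $F=|Vf|\circ A_1$. Since $B=A_1\Pi T_2$, the two norms of $f$ are equivalent to the Lebesgue-measure versions of $\|\omega_1F\|$ and $\|\omega_2F\|'$.

**Local suprema.** Fix $r\in(0,1]$ not exceeding any entry of $\mathbf p$ or $\mathbf q$. The $r$-th powers of our norms are subadditive. Hence convolution with a rapidly decreasing sequence is bounded on our weighted sequence spaces.

By the Bargmann transform [7, §3.4], $e^{\pi|\zeta|^2/2}|Vf(z+\zeta)|$ is the modulus of an entire function of $x-i\xi$, where $\zeta=(x,\xi)$. Subharmonicity gives
$$|Vf(z)|^r\lesssim\int_{|\zeta|\le1}|Vf(z+\zeta)|^r\,d\zeta.$$
Put $F^\#(k)=\sup_{k+[0,1)^N}F$. For $x\in k+[0,1)^N$ it follows that
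$$F(x)^r\le F^\#(k)^r\lesssim\int_{|y|\le C}F(x+y)^r\,dy.$$
Apply Minkowski's inequality with all exponents divided by $r$. This shows that the two norms of $f$ are equivalent to $\|\omega_1F^\#\|$ and $\|\omega_2F^\#\|'$. So (9) implies the embedding.

By symplectic covariance, the same argument applies to $V_gf=\langle f,\pi(\cdot)g\rangle$ for any metaplectic image $g$ of $\varphi$. The inequality $|V_{g_1}f|\lesssim|V_{g_2}f|*|V_{g_1}g_2|$ [7, Lemma 11.3.3] then shows that all these windows give equivalent norms.

**The converse.** For finitely supported $c\ge0$ and independent random signs $\varepsilon_k$, put
$$f=\sum_k\varepsilon_kc_k\pi(A_1k)\varphi.$$
Then $F(x)\le\sum_kc_ke^{-\pi|A_1(x-k)|^2/2}$. So the source norm of $f$ is $\lesssim\|\omega_1c\|$ for every choice of signs.

Flipping $\varepsilon_k$ changes $Vf(A_1k)$ by $\pm2c_k$, so $\mathbb EF(k)^r\ge c_k^r/2$. Minkowski's inequality gives
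$$(\|\omega_2c\|')^r\le2\,\mathbb E(\|\omega_2F^\#\|')^r.$$
Some choice of signs therefore gives a function $f_c$ whose target norm is $\gtrsim\|\omega_2c\|'$. Thus the embedding implies (9).

**Parts 1 and 3.** Inequality (9) depends only on $\omega=\omega_1/\omega_2$. Applying Theorem D(1) on the cubes $[2^m,2^{m+1})^N$ shows that (9) forces $\omega\gtrsim\langle\cdot\rangle^\kappa$. This excludes $s-t<\kappa$, and also $\tau<0$ in part 3.

Theorem D(2) shows that $\omega=\langle\cdot\rangle^\kappa$ works exactly when $\lambda=0$. It also excludes $0\le\tau<\lambda$.

If $\tau>\lambda>0$, the Gibbs formula gives
$$\lambda H(K)-\tau\mathbb E\log K\le\lambda\log\sum_{k\ge1}k^{-\tau/\lambda}<\infty.$$
Proposition 7 and Lemmas 1 and 4 then give (9). The case $\tau>\lambda=0$ and the case $s-t>\kappa$ follow by enlarging the weight.

**Part 2.** Let $s-t>\kappa$, and let $(f_m)$ be bounded in the source space. The functions $Vf_m$ obey a common polynomial bound. So a subsequence converges in $\mathcal S'$ to some $f$, and along it $Vf_m\to Vf$ locally uniformly. By Fatou's lemma, $f$ lies in the source space. The embedding with a slightly larger $t$ makes the tails uniformly small in the target norm. Hence the subsequence converges in the target space.

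Now let $s-t=\kappa$. Theorem D(1) gives sequences $c^m$ supported in $[2^m,2^{m+1})^N$ with $\|\omega_1c^m\|=1\lesssim\|\omega_2c^m\|'$. The functions $f_{c^m}$ are bounded in the source space and bounded away from zero in the target space. Gaussian decay gives $Vf_{c^m}\to0$ pointwise. So no subsequence converges in the target space. ∎

## 6. Proof of Theorems A and B

Let $\mathbf p$ consist of $n$ copies of $p_1$ followed by $n$ copies of $q_1$. Define $\mathbf q$ likewise from $p_2,q_2$. Block upper triangular changes of variables multiply these norms by constants. The two spaces therefore depend on $A,B$ only through the subspaces $A(\mathbb R^n\times0)$ and $B(\mathbb R^n\times0)$. Let their intersection have dimension $n-\rho$.

Choose a basis adapted to both subspaces. The system then consists of groups $\mathcal I_0,\dots,\mathcal I_3$ of sizes $n-\rho,\rho,\rho,n-\rho$, with
$$\mathcal I_0<\mathcal I_1<\mathcal I_2<\mathcal I_3,\qquad \mathcal I_0<'\mathcal I_2<'\mathcal I_1<'\mathcal I_3.$$
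The two orders agree within each group. The edges are the loops, of weight $\delta_m$ on $\mathcal I_m$, and the pairs in $\mathcal I_1\times\mathcal I_2$, of weight $\delta_3$.

The best matching with exactly $k$ non-loop edges has weight
$$(n-\rho)(\delta_0^++\delta_3^+)+k\delta_3+(\rho-k)(\delta_1^++\delta_2^+).$$
Maximising over $0\le k\le\rho$ gives (2).

Suppose $\kappa>0$. Permutations within a group preserve the weighted graph, so $E$ is a union of groups. There are four cases.

* **$\delta_3>0$.** If $\rho<n$, then $\mathcal I_3\subset E$. If $\rho=n$, then $E$ contains $\mathcal I_1$ or $\mathcal I_2$. In either event reduction deletes nothing. The sets $P,P'$ contain the top indices of their orders, so $\lambda\ge\delta_3>0$.

* **$\delta_3\le0$, $\rho>0$ and $\delta_1,\delta_2>0$.** Every optimal matching contains all loops in $\mathcal I_1\cup\mathcal I_2$, and reduction deletes $\mathcal I_3$. Then $P$ consists of the top index of $\mathcal I_2$, and $P'$ of the top index of $\mathcal I_1$. So $\lambda=\delta_3^+=0$.

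* **$\delta_3\le0$, $\rho>0$ and exactly one of $\delta_1,\delta_2$ is positive.** By symmetry assume it is $\delta_1$. Then $\mathcal I_1\subset E$, and reduction deletes $\mathcal I_3$. Some optimal matching avoids $\mathcal I_2$. Every upper set $S\subset\mathcal I_2$ has $\Sigma_S=\Sigma$ and is therefore blind. So both $P$ and $P'$ meet $\mathcal I_1$, and $\lambda\ge\delta_1>0$.

* **Otherwise** the only positive edges are the loops on $\mathcal I_0$. The reduced system is $\mathcal I_0$, and $\lambda=\delta_0>0$.

Thus, when $\kappa>0$, we have $\lambda=0$ exactly if $\rho>0$ and $p_2<q_1\le q_2<p_1$.

For Theorem B, covariance gives $|V_{\widehat\chi\varphi}\widehat\chi f|=|Vf|\circ\chi^{-1}$. Apply Theorem C with $A=\mathrm{Id}$ and $B=\chi^{-1}$. The intersection of the two subspaces is identified with the kernel of the lower left block of $\chi$, so $\rho$ is the rank of that block.

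For Theorem A, let $g$ be the Wigner distribution of $\varphi$, which is a multiple of a dilated Gaussian. With $J(x,\xi)=(\xi,-x)$, [8, Lemma 3.1] gives
$$|\langle T\pi(w)\varphi,\pi(z)\varphi\rangle|=|V_g\sigma_T(U(w,z))|,\qquad U(w,z)=\Big(\frac{w+z}2,\,J(z-w)\Big).\tag{10}$$
So, with $n=2d$, the scales $\mathcal M$ and $\mathcal W$ correspond to the matrices $U$ and $\mathrm{Id}$. Their subspaces are $\{(w/2,-Jw):w\in\mathbb R^{2d}\}$ and $\mathbb R^{2d}\times0$, which meet only at the origin. Hence $\rho=n=2d$ in both directions, and Theorem C gives Theorem A. ∎
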